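\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dn}{D_{2n}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\cu}{\operatorname{cu}}

\begin{document}

\title[Untying coloured knots in a solid torus]{Untying coloured knots in a solid torus:\\ a short proof of the Kricker--Moskovich theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kricker and Moskovich proved that knots coloured by the dihedral group $\Dn$, with $n$ odd, fall into exactly $n$ classes under $\pm1$--surgery on unknots in the kernel of the colouring, and that the coloured untying invariant separates these classes. We give a short proof. It rests on the fact that, once a characteristic knot has been untied, the rest of a Seifert surface lies in a solid torus where its bands may pass through one another freely. No band slides, reduction of genus, or normal forms are needed, and composite $n$ requires no separate treatment. The two main families of base-knots of Kricker and Moskovich follow by evaluating the invariant.
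\end{abstract}
\maketitle

\section{Introduction}

Any two knots are related by crossing changes, because any two loops in $S^3$ are homotopic. A crossing change is a surgery which lifts to every cyclic branched cover, so this remark yields surgery presentations of those covers. For dihedral covers one must keep to surgeries which respect a colouring of the knot, and a homotopy of the knot is of no use. Our purpose is to show that a homotopy of its Seifert surface does the job instead.

We begin with the definitions, which are those of \cite{KM09}. Fix an odd integer $n\geq3$ and write
\[
\Dn=\langle\, t,s \mid t^2=s^n=1,\ tst=s^{-1}\rangle .
\]
The powers of $s$ are the \emph{rotations}, and the other elements are the \emph{reflections}.

\begin{defn}[Coloured knots]
A \emph{coloured knot} $(K,\rho)$ is an oriented knot $K$ in a closed oriented $3$--manifold, together with a surjection $\rho$ from the fundamental group of its complement to $\Dn$. The manifold is $S^3$ unless we say otherwise.
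\end{defn}

Dragging the basepoint around a loop conjugates $\rho$ by the image of that loop. Conjugate colourings are therefore isotopic, and we do not distinguish between them.

\begin{defn}[$\rho$--equivalence]
Integer surgery on a link whose components lie in $\ker\rho$ is called \emph{surgery in $\ker\rho$}. It produces a coloured knot, whose colouring agrees with $\rho$ away from the link. Two coloured knots in $S^3$ are \emph{$\rho$--equivalent} if they are related by isotopy and a sequence of such surgeries, each on a single $\pm1$--framed unknot.
\end{defn}

\subsection*{The classification}

Let $F$ be a Seifert surface for $K$, always taken to be connected. As we recall in Section \ref{SS:char}, there is a class $a\in H_1(F)$ such that
\begin{equation}\label{E:char}
\rho(y)=s^{\lk(y,a)}\qquad\text{for every loop $y$ in $S^3-F$.}
\end{equation}
We call such a class \emph{characteristic}. Moskovich's \emph{coloured untying invariant} \cite{Mos06} is
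\begin{equation}\label{E:cu}
\cu(K,\rho)=\frac{2\lk(a^+,a)}{n}=\frac{2\,w^TSw}{n}\ \in\Z_n ,
\end{equation}
where $a^+$ is the positive push-off of $a$, $S$ is the Seifert matrix in some basis of $H_1(F)$, and $w$ is the coordinate vector of $a$.

Let $P_k$ be the pretzel knot $P\big((2k+1)n,1,-n\big)$, coloured so that the pairs of strands at the tops of its three columns are labelled $(ts,t)$, $(t,t)$ and $(t,ts)$.\footnote{These are the knots whose Seifert matrices are found in \cite[Section 4.3]{KM09}. In the May 2008 version, whose numbering we follow, the first parameter is printed as $2kn+1$. This must be a misprint, since it would make the determinant prime to $n$.}

\begin{thm}[{Kricker--Moskovich \cite[Theorem 3 and Corollary 4]{KM09}}]\label{T:main}
Two coloured knots are $\rho$--equivalent if and only if their coloured untying invariants agree. There are exactly $n$ classes, represented by $P_0,\ldots,P_{n-1}$.
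\end{thm}

Moskovich \cite{Mos06} conjectured the classification for prime $n$ and proved it for $n=3$ and $5$. Litherland and Wallace \cite{LW08} showed by bordism theory that there are at most $2n$ classes. The proof in \cite{KM09} normalizes the colours of the bands of $F$ by band slides and cut systems, lowers the genus of $F$ by induction, and then brings genus one knots to a normal form. Moskovich \cite{Mos11} later extended the result to other metabelian groups, by way of $S$--equivalence of coloured Seifert matrices and a study of the triple linking of bands. More recently, Kjuchukova and Orr \cite{KO26} identified the quantity \eqref{E:cu} as the obstruction to extending $\rho$ over the exterior of a surface in $B^4$.

\subsection*{The solid torus approach}

We compare two knots directly, without lowering the genus of either. Represent $a$ by a simple closed curve $\alpha\subset F$. By \eqref{E:char}, the only constraint on a surgery circle in $S^3-F$ is that its linking number with $\alpha$ be divisible by $n$. So we may untie $\alpha$, and then move the remaining bands of $F$ by an arbitrary homotopy in the complementary solid torus. All that survives is a list of linking numbers with $\alpha$. The framing of $\alpha$ matters only modulo $n^2$, where it is recorded by $\cu$. The other numbers matter only modulo $n$, where they are the same for all coloured knots.

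Several ingredients are borrowed. The curve $\alpha$ is the characteristic knot of Cappell and Shaneson \cite{CS84}, and the normalization of colours in \cite{KM09} amounts to choosing one. The surgery circles of our Step 1, and the use of homotopy, both occur in the genus one analysis of \cite[Section 4.3]{KM09}; similar circles appear in \cite{Mos06}. What is added here is Proposition \ref{P:surfaces}, which treats every genus at once and replaces the whole reduction process. No result of these papers is assumed.

\subsection*{Base-knots in lens spaces}

Kricker and Moskovich obtain a second family of base-knots by an independent argument using handleslides. In Section \ref{S:odds} we deduce it from Theorem \ref{T:main}. Take a two-component unlink $U\cup O$, label $U$ by $t$ and $O$ by $s$, and perform $kn$--surgery on $O$. Then $U$ becomes a coloured knot $U_k$ in a lens space (in $S^1\times S^2$ when $k=0$).

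\begin{cor}[{cf.\ \cite[Theorem 1]{KM09}}]\label{C:lens}
Every coloured knot $(K,\rho)$ in $S^3$ is obtained from some $U_k$, with $0\leq k<n$, by surgery in $\ker\rho$ on a link whose components have linking number zero with $U$. The integer $k$ is determined by $2k=\cu(K,\rho)$ in $\Z_n$.
\end{cor}

\section{Tools}

The contents of this section are known. We include proofs so that the whole argument can be read in one place.

\subsection{Twists}

Surgery on a $\pm1$--framed unknot $C$ gives back $S^3$, with a full twist $\tau$ put into everything that passes through a disc bounded by $C$. For disjoint closed curves $x$ and $y$ in $S^3-C$ we have
\begin{equation}\label{E:twist}
\lk(\tau x,\tau y)=\lk(x,y)\pm\lk(x,C)\lk(y,C),
\end{equation}
where the sign is set by the framing, and so is ours to choose (see \cite[Chapter 9]{Rol76}). The opposite twist about $C$ undoes $\tau$. A twist about a small circle around two strands at a crossing changes that crossing.

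\subsection{Characteristic knots}\label{SS:char}

Let $F$ be a Seifert surface for a coloured knot $(K,\rho)$, with the basepoint in $S^3-F$.

\begin{lem}\label{L:class}
A characteristic class $a$ exists, and the pair $(F,a)$ determines $\rho$ up to conjugation. For every $x\in H_1(F)$,
\begin{equation}\label{E:cong}
2\lk(x^+,a)\equiv x\cdot a \pmod n,
\end{equation}
where $x\cdot a=\lk(x^+,a)-\lk(x^-,a)$ is the intersection number on $F$.
\end{lem}

\begin{proof}
The composite of $\rho$ with $\Dn\to\Dn/\langle s\rangle=\Z_2$ is onto, so it is the mod $2$ linking number with $K$. Loops in $S^3-F$ thus map into the abelian group $\langle s\rangle$, and Alexander duality provides $a$.

The knot group is generated by these loops and one loop $m$ which crosses $F$ once. As $n$ is odd, conjugation by a suitable rotation takes the reflection $\rho(m)$ to $t$, and it fixes all rotations. So $(F,a)$ determines $\rho$ up to conjugation.

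Finally, the push-offs $x^+$ and $x^-$ of a loop in $F$ are conjugate by a loop which crosses $F$ once. Their images are therefore inverse rotations. This says that $\lk(x^+,a)+\lk(x^-,a)\equiv0\pmod n$, which is \eqref{E:cong}.
\end{proof}

\begin{lem}\label{L:curve}
Some characteristic class is represented by a non-separating simple closed curve in $F$, called a \emph{characteristic knot}.
\end{lem}

\begin{proof}
Since $\rho$ is onto, $a\neq0$. Write $a=du$, where $u$ is part of a basis $u,v,\ldots$ of $H_1(F)\cong\Z^{2g}$. The image of $\rho$ is generated by $s^d$ and one reflection, so $\gcd(d,n)=1$. Hence $du+nv$ is a primitive class, and it too is characteristic.

That a primitive class contains a simple closed curve is classical (see \cite{Mey76}), and here is a standard argument. Represent the class by as few disjoint oriented simple closed curves as possible, and cut $F$ along them. No piece lies to the left of two of the curves, or to the right of two, since they could then be banded together. No curve is null-homologous, since it could then be discarded. So each piece lies to the left of exactly one curve and to the right of exactly one, and shows these to be homologous. As $F$ is connected, all the curves are homologous. By primitivity there is only one, and it is non-separating because its class is non-zero.
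\end{proof}

\subsection{The coloured untying invariant}

The next lemma is the easier half of Theorem \ref{T:main}. The description of $\cu$ in its proof is from \cite{Mos06}, and the link with bordism is from \cite{LW08}.

\begin{lem}\label{L:inv}
Formula \eqref{E:cu} is independent of $F$ and $a$. It extends to an invariant of coloured knots in any closed oriented $3$--manifold whose meridians map to reflections, and this invariant is unchanged by surgery in $\ker\rho$.
\end{lem}

\begin{proof}
The subgroup $\rho^{-1}\langle s\rangle$ defines a double cover $Y$ branched over $K$. Since $\rho$ kills squares of meridians, it restricts to a class $\chi\in H^1(Y;\Z_n)$, which conjugation changes only by a sign. Put
\[
q=\langle\chi\cup\beta\chi,[Y]\rangle\in\Z_n,
\]
where $\beta\colon H^1(Y;\Z_n)\to H^2(Y;\Z)$ is the Bockstein homomorphism. A surgery in $\ker\rho$ lifts to an integer surgery on curves in $\ker\chi$. Then $\chi$ extends over the trace of that surgery, so $q$ takes the same value at its two ends.

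To compute $q$, suppose that $H_1(Y)$ is finite and presented by a symmetric matrix $Q$, with linking form $\lambda=-Q^{-1}$. Let the integer vector $w$ list the values of $\chi$ on the generators. By the definition of $\lambda$, the Poincar\'e dual of $\beta\chi$ is the class $z$ with $\lambda(z,\cdot)=-\chi/n$, up to a universal sign which we absorb into $\beta$. Thus $z=Qw/n$, and
\begin{equation}\label{E:q}
q=\chi(z)=w^TQw/n .
\end{equation}
For a knot in $S^3$ it is classical that one may take $Q=S+S^T$, the generators being the Alexander dual basis of $H_1(S^3-F)$ lifted to one sheet \cite{Sei35,GL78}. Then $w$ may be taken to be the coordinate vector of $a$, and \eqref{E:q} becomes \eqref{E:cu}.
\end{proof}

\section{Solid torus approach}

\subsection{Comparing two surfaces}

Colourings play no part in this subsection. Let $\Sigma$ be an oriented surface of genus $g\geq1$ with one boundary component, written as a disc with bands $B_1,\ldots,B_{2g}$. Let $x_i$ be the core of $B_i$, closed up in the disc and oriented. The union of the disc and $B_1$ is an annulus $A$ with core $x_1$. For an embedding $f\colon\Sigma\to S^3$ put
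\[
\ell_i(f)=\lk\big(f(x_i)^+,f(x_1)\big),\qquad 1\leq i\leq 2g.
\]
Call the twist about an unknot $C\subset S^3-f(\Sigma)$ \emph{admissible} if $n$ divides $\lk(C,f(x_1))$. The inverse of an admissible twist is admissible.

\begin{prop}\label{P:surfaces}
Let $f,f'\colon\Sigma\to S^3$ be embeddings such that
\[
\ell_1(f)\equiv\ell_1(f')\pmod{n^2},\qquad \ell_i(f)\equiv\ell_i(f')\pmod n\quad\text{for $i\geq2$.}
\]
Then $f$ and $f'$ are related by isotopy and admissible twists.
\end{prop}

The proof has three steps. Throughout, we think of the bands as thin ribbons around their cores.

\subsubsection{Step 1: Match the linking numbers}

Given integers $c_1,\ldots,c_{2g}$, there is an unknot $C\subset S^3-f(\Sigma)$ with $\lk(C,f(x_j))=c_j$ for all $j$. Indeed, band together meridians of the bands to get a knot with these linking numbers, and untie it by changing its crossings with itself. By \eqref{E:twist}, a twist about $C$ adds $\pm c_1c_j$ to each $\ell_j(f)$.

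Take $c_1=n$, $c_i=1$ for one index $i\geq2$, and all other $c_j$ zero. This twist is admissible. It changes $\ell_i$ by $\pm n$ and $\ell_1$ by $\pm n^2$, and fixes the other $\ell_j$. By such twists we arrange that $\ell_i(f)=\ell_i(f')$ for all $i\geq2$. Next take $c_1=n$ and all other $c_j$ zero. This changes $\ell_1$ alone, by $\pm n^2$, so we can arrange that $\ell_1(f)=\ell_1(f')$ as well.

\subsubsection{Step 2: Match the annuli}

Untie $f(x_1)$ by crossing changes. Realize each one by a twist about a small circle through which the two strands of $f(x_1)$ pass in opposite directions. Such a circle has every $c_j$ zero, so the twist is admissible and fixes every $\ell_j$. Do the same for $f'$.

Now $f(A)$ and $f'(A)$ are unknotted annuli with the same framing $\ell_1$. After an isotopy, $f$ and $f'$ agree on a neighbourhood of $A$ in $\Sigma$.

\subsubsection{Step 3: Match the other bands}

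Thicken $f(A)$ slightly in the normal direction, and let $V$ be the closure of the complement. This is a solid torus, and linking number with $f(x_1)$ is an isomorphism $\pi_1(V)\to\Z$. For $i\geq2$, the cores of $f(B_i)$ and $f'(B_i)$ are arcs in $V$ which agree near their ends. The loop which goes out along the first and returns along the second has linking number $\ell_i(f)-\ell_i(f')=0$ with $f(x_1)$. So the two arcs are homotopic in $V$ relative to their ends.

By general position, one system of $2g-1$ arcs is therefore carried to the other by isotopies and crossing changes in the interior of $V$. Each crossing change is a twist about a small circle around two strands of the bands. Once the cores agree, corresponding bands differ only by some number of full twists, which we remove by twisting about their meridians. All of these circles bound discs in $V$. The twists are thus admissible, and they leave $f(A)$ in place. We arrive at $f=f'$, which proves Proposition \ref{P:surfaces}.\qed

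\subsection{Comparing two coloured knots}\label{SS:knots}

Lemma \ref{L:inv} shows that $\rho$--equivalent knots have the same invariant. Conversely, suppose that $\cu(K,\rho)=\cu(K',\rho')$.

Choose Seifert surfaces $F$ and $F'$ of the same genus, adding trivial handles to one of them if necessary. By Lemma \ref{L:curve} they contain characteristic knots $\alpha$ and $\alpha'$. These are non-separating, so the classification of surfaces gives orientation-preserving parametrizations $f\colon\Sigma\to F$ and $f'\colon\Sigma\to F'$ which take the oriented curve $x_1$ to $\alpha$ and to $\alpha'$. Equations \eqref{E:cong} and \eqref{E:cu} give
\[
2\ell_i(f)\equiv x_i\cdot x_1\equiv2\ell_i(f')\pmod n,\qquad 2\ell_1(f)\equiv2\ell_1(f')\pmod{n^2}.
\]
As $n$ is odd, Proposition \ref{P:surfaces} applies.

By \eqref{E:char}, an admissible twist $\tau$ is a surgery in $\ker\rho$. Moreover $\tau\alpha$ is characteristic for the new colouring. Indeed, a generic loop in the complement of $\tau F$ has the form $\tau y$, its new colour is $\rho(y)$, and $\lk(\tau y,\tau\alpha)\equiv\lk(y,\alpha)\pmod n$ by \eqref{E:twist}. So the twists of Proposition \ref{P:surfaces} form a $\rho$--equivalence from $(K,\rho)$ to a colouring of $K'$ for which $\alpha'$ is characteristic. By Lemma \ref{L:class}, that colouring is $\rho'$. This proves the first assertion of Theorem \ref{T:main}.

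\begin{rem}
Each surgery circle that we used misses a Seifert surface, and so has linking number zero with the knot.
\end{rem}

\subsection{The pretzel knots}

It remains to evaluate $\cu(P_k)$. A half-twist between strands labelled $ts^i$ and $ts^j$ shifts both exponents by the same amount $\pm(j-i)$. Each column of $P_k$ therefore has the same labels at the bottom as at the top, and the labels do define a colouring.

The standard Seifert surface $F$ of $P_k$ consists of two discs joined by three twisted bands, one in each column. Our convention is that a positive half-twist contributes $+\frac12$ to the framing of a band. The meridians of the first two bands generate $H_1(S^3-F)$, and they map to $s^{\pm1}$ and to $1$. So the curve $\alpha$ which runs through the first and third bands, suitably oriented, is characteristic. Its framing is
\[
\lk(\alpha^+,\alpha)=\tfrac12\big((2k+1)n-n\big)=kn,
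\]
whence $\cu(P_k)=2k$. As $k$ runs from $0$ to $n-1$, this takes each value in $\Z_n$ once. The proof of Theorem \ref{T:main} is complete.\qed

\section{Odds and ends}\label{S:odds}

\subsection{Base-knots in lens spaces}

\begin{proof}[Proof of Corollary \ref{C:lens}]
The knot $U_k$ is an unknot in a ball, so its double branched cover is the connected sum of two copies of $kn$--surgery on $O$. For $k\neq0$, equation \eqref{E:q} with $Q=\operatorname{diag}(kn,kn)$ and $w=(1,-1)^T$ gives $\cu(U_k)=2k$. The same holds for $k=0$, because $\chi$ then lifts to an integral class and $\beta\chi=0$. By Lemma \ref{L:inv}, only the stated value of $k$ can occur. Fix that value.

One surgery moves $U_k$ into $S^3$. Let $\mu$ and $\nu$ be the meridians of $U$ and $O$, and let $J$ be a knot in $S^3-(U\cup O)$ representing
\[
\nu^{(1+n)/2}\,\mu\,\nu^{(1-n)/2}\,\mu^{-1}.
\]
Then $\rho(J)=s^n=1$, $\lk(J,U)=0$ and $\lk(J,O)=1$. In the solid torus $S^3-O$, the knot $J$ is homotopic to a meridian of $O$. After changing crossings of $J$ with itself, away from $U$, we may therefore assume that $O\cup J$ is a Hopf link. Give $J$ the framing $0$. Surgery on $O\cup J$ yields $S^3$, in which $U$ becomes a coloured knot with invariant $2k$.

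By Section \ref{SS:knots}, a sequence of twists in $\ker\rho$ takes this knot to $(K,\rho)$, each about a circle having linking number zero with the knot. Push each circle off the earlier surgery tori. Together with $J$, the circles then form an integer-framed link $L$ in $\ker\rho$, and surgery on $L$ turns $U_k$ into $(K,\rho)$. Surgery on curves which have linking number zero with $U$ does not alter linking numbers with $U$. So, by induction, every component of $L$ has linking number zero with $U$.
\end{proof}

\subsection{The covering space}

We close by recalling how Corollary \ref{C:lens} presents the irregular dihedral cover. This is the $n$--fold branched cover defined by $\rho$ and the action of $\Dn$ on the vertices of an $n$--gon.

Cut the ambient manifold of $U_k$ along a sphere enclosing $U$. Since $s$ is an $n$--cycle, the outside is covered by $k$--surgery on an unknot, with $n$ balls removed. Since $t$ fixes one vertex and exchanges the others in pairs, the inside is covered by one ball and $\frac{n-1}{2}$ copies of $S^2\times[0,1]$, each containing an unknotted lift of $U$. The cover of $U_k$ is thus surgery on an unlink of $\frac{n+1}{2}$ components with framings $k,0,\ldots,0$. Each component of $L$ lifts to $n$ framed circles in it. Surgery on these gives the cover of $(K,\rho)$, and carries the lifts of $U$ to the covering link. For a diagram of this presentation, see \cite[Theorem 2]{KM09}.

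\end{document}
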